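\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dn}{{\downarrow}}

\title[Characterization problems for Rajchman algebras]{Characterization problems for Rajchman and Fourier--Stieltjes algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-compact Abelian group $G$, the Rajchman algebra $B_0(G)$ is larger than the Fourier algebra $A(G)$, and the Fourier--Stieltjes algebra $B(G)$ is not weakly amenable. Both statements fail for certain non-Abelian groups, and it is a long-standing problem to determine which ones.

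We give a necessary and sufficient condition for $A(G)=B_0(G)$ that applies to all second countable locally compact groups. We then prove that the groups with $A(G)=B_0(G)$ form a complete coanalytic set, so that no Borel condition describes them. Likewise, there is no Borel, or even analytic, characterization of the groups for which $B_0(G)$ is operator amenable, or for which $B_0(G)$ or $B(G)$ is (operator) weakly amenable. In particular, the theorem of Dales, Ghahramani and Helemskii on weak amenability of measure algebras has no Borel counterpart for Fourier--Stieltjes algebras.
\end{abstract}

\maketitle

\noindent{\sc Keywords:} Rajchman algebra, Fourier--Stieltjes algebra, weak amenability, operator amenability, coanalytic set, well-quasi-order.

\section{Introduction}

Amenability properties of the algebras of harmonic analysis often turn out to be equivalent to simple properties of the underlying group. A model result is the theorem of Dales, Ghahramani and Helemskii \cite{DGH} that the measure algebra $M(G)$ is weakly amenable precisely when $G$ is discrete. The object dual to $M(G)$ is Eymard's Fourier--Stieltjes algebra $B(G)$ \cite{Ey}, and it was conjectured that $B(G)$ is operator weakly amenable precisely when $G$ is compact. In 2007, Runde and Spronk \cite{RS} refuted this by showing that $B(G)$ is weakly amenable for Fell's group $\mathbb Q_p\rtimes\mathbb Z_p^\times$. The problem of finding the correct statement has remained open; see \cite{Sp1,Sp2}.

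Behind this example is the fact that the \emph{Rajchman algebra} $B_0(G)=B(G)\cap C_0(G)$ of Fell's group is just the Fourier algebra $A(G)$. By theorems of Menshov and of Hewitt and Zuckerman \cite{HZ}, this never happens for a non-compact Abelian group. Varopoulos \cite{Va} showed that for such groups $B_0(G)$ is not even square-dense. On the other hand, Khalil \cite{Kh} proved that $A(G)=B_0(G)$ for the $ax+b$ group. Fig\`a-Talamanca \cite{FT} and Baggett and Taylor \cite{BT} showed that the equality forces $G$ to be an \emph{AR-group}, which means that its regular representation is completely reducible. This condition is not sufficient, even for unimodular groups \cite{Kn2}. Knudby \cite{Kn1} proved that the equality holds for a type I group if all irreducible representations that are not square-integrable are trivial on one non-compact closed subgroup, and he extended this criterion in \cite{Kn2}.

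Ghandehari \cite{Gh} proved that $B_0(G)$ is amenable exactly when $G$ is compact and almost Abelian. She singled out two problems left open by her work: to characterize the groups with $A(G)=B_0(G)$, and to characterize those for which $B_0(G)$ is operator amenable. Approximate identities in $B_0(G)$ were studied further in \cite{KLU}.

This article deals with these characterization problems for second countable groups. Our first result is a necessary and sufficient condition for $A(G)=B_0(G)$ (Theorem \ref{thm:criterion}). It says that equality holds if and only if countably many sequences of functions, each moving off to infinity, witness the failure of decay of all the irreducible representations that are not square-integrable. Thus a suitable extension of Knudby's sufficient condition is also necessary, and no type I hypothesis is needed.

This condition refers to every irreducible representation of $G$, and one would prefer a structural condition such as ``discrete'' or ``compact and almost Abelian''. Conditions of the latter kind define Borel sets in the standard Borel space of groups. If one may also ask for the existence of subgroups or representations with prescribed Borel properties, one obtains analytic sets. Our main result (Theorem \ref{thm:main} and Corollary \ref{cor:main}) rules out all such answers. \emph{The groups with $A(G)=B_0(G)$ form a complete coanalytic set. No analytic condition characterizes operator amenability of $B_0(G)$, the existence of a bounded approximate identity in $B_0(G)$, or (operator) weak amenability of $B_0(G)$ or of $B(G)$.} This remains true among amenable, unimodular, totally disconnected AR-groups. The same conclusion holds for the absence of the Wiener--Pitt phenomenon, studied in \cite{LM,OW}, and for countability of the unitary dual.

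Both results have models in the theory of trigonometric series. Solovay and Kaufman \cite{Ka} showed that the closed sets of uniqueness, and of extended uniqueness, form complete coanalytic classes; see \cite{KL1}. Theorem \ref{thm:criterion} is an analogue of the covering theorem of Kechris and Louveau for sets of extended uniqueness \cite{KL1,KL2}, and its proof adapts their averaging method. A precedent in group theory is the theorem of Wesolek and Williams \cite{WW} that elementary amenability is not Borel. Our main result rests on a construction of groups $G_P$ from partially ordered sets $P$. It turns out that $B(G_P)$ is weakly amenable exactly when $P$ has no infinite antichain.

Section \ref{sec:prelim} collects background material. In Section \ref{sec:equality} we prove the criterion for $A(G)=B_0(G)$ and show that this property is coanalytic. The groups $G_P$ are introduced in Section \ref{sec:posets}, and the amenability properties of their algebras are studied in Section \ref{sec:amen}. Section \ref{sec:char} contains the main theorem.

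\section{Preliminaries}\label{sec:prelim}

Unless we say otherwise, groups are locally compact and second countable. Representations are continuous and unitary. The facts in the next two paragraphs can be found in \cite{Ey,Ar}.

The algebra $B(G)$ is the dual of $C^*(G)$ and the predual of $W^*(G)$. Both dualities extend $\langle u,f\rangle=\int uf$, $f\in L^1(G)$. Left and right translations act isometrically and norm-continuously on $B(G)$. The ideal $A(G)$ is the closure of the compactly supported elements. It is separable, and it is \emph{square-dense}, i.e.\ the products of its elements span a dense subspace. Extension by zero from an open subgroup preserves the Fourier--Stieltjes norm. So does composition with a continuous homomorphism with dense range.

A \emph{state} is a continuous positive definite function $u$ with $u(e)=1$. A central projection of $W^*(G)$ gives a translation-invariant decomposition $B(G)=A(G)\oplus_1B_s(G)$, and the elements of $B_s(G)$ are called \emph{singular}. An irreducible representation is \emph{square-integrable} if it is contained in the left regular representation. A pure state lies in $A(G)$ if its representation is square-integrable, and is singular otherwise. The algebra $B_0(G)$ is spanned by its states, and it contains all coefficients of the cyclic representation of each of them.

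A commutative Banach algebra $\mathcal A$ is \emph{weakly amenable} if every bounded derivation $\mathcal A\to\mathcal A^*$ is zero. A commutative completely contractive Banach algebra is \emph{operator weakly amenable} if this holds for completely bounded derivations. An operator amenable algebra has a bounded approximate identity, and an algebra with an approximate identity is square-dense. Ruan \cite{Ru} proved that $A(G)$ is operator amenable when $G$ is amenable. The next lemma is well known.

\begin{lemma}\label{lem:banach}
Let $\mathcal A$ be a commutative completely contractive Banach algebra.
\begin{enumerate}
\item If $\mathcal A$ is the closed span of its idempotents, then it is weakly amenable.
\item If $\mathcal A$ is not square-dense, or has a non-zero bounded point derivation at a character, then it is not operator weakly amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
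For a derivation $\partial$ and an idempotent $p$ we have $\partial p=2p\,\partial p$. Multiplying by $p$ gives $p\,\partial p=0$, so $\partial p=0$. For (2), use $u\mapsto\Phi(u)\Phi$, where $\Phi\ne0$ annihilates all products, or $u\mapsto d(u)\chi$, where $d$ is a point derivation at $\chi$. These derivations have rank one, so they are completely bounded.
\end{proof}

We also need the extinction of critical branching processes. A \emph{fair bit} is a uniformly distributed element of $\F_2$.

\begin{lemma}\label{lem:perc}
Consider a rooted tree in which every vertex has at most two successors. Label its vertices by independent fair bits, and fix another labelling. Almost surely, there is no infinite path from the root along which the two labellings agree.
\end{lemma}

\begin{proof}
We may assume that the tree is the full binary tree and the fixed labels are zero. The probability $\theta$ of such a path satisfies $\theta=\frac12(1-(1-\theta)^2)=\theta-\theta^2/2$.
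\end{proof}

\subsection{Borel classes of groups}

We refer to \cite{Ke} for descriptive set theory. Let $\mathcal U$ be the unitary group of $\ell^2$ with the strong operator topology, and fix a complete compatible metric $d$ on it. The non-empty closed subsets of $\mathcal U$ form a standard Borel space, whose Borel structure is generated by the sets $\{F:F\cap O\neq\emptyset\}$ with $O$ open. There are Borel maps $F\mapsto\gamma_i(F)\in F$, $i\in\N$, whose values are dense in $F$ \cite[\S12.C]{Ke}.

Let $\mathcal G$ be the set of locally compact closed subgroups of $\mathcal U$. A closed subgroup is locally compact exactly when some neighbourhood of its identity is totally bounded for $d$. Using the maps $\gamma_i$, one sees that $\mathcal G$ is a Borel set. A multiple of the regular representation identifies any of our groups with a member of $\mathcal G$. A class of groups is called \emph{Borel}, \emph{analytic} or \emph{coanalytic} if the corresponding subset of $\mathcal G$ is so. A coanalytic set is \emph{complete} if every coanalytic subset of a Polish space is a preimage of it under a Borel map. Such a set is not analytic.

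\section{Equality of the Fourier and Rajchman algebras}\label{sec:equality}

We call a sequence $(f_n)$ in $C_c(G)$ \emph{escaping} if $\|f_n\|_1\le1$ for all $n$ and each compact set meets the supports of only finitely many $f_n$. It \emph{detects} a representation $\pi$ if there is a vector $\xi$ with
$$\liminf_n\,\re\langle\pi(f_n)\xi,\xi\rangle>0.$$
A representation whose coefficients vanish at infinity is not detected by any escaping sequence.

Let $Q$ be the set of continuous positive definite functions $u$ with $u(e)\le1$. In the weak$^*$ topology it is compact, convex and metrizable. For a bounded continuous function $u$, let $\rho(u)=\limsup_{g\to\infty}|u(g)|$ be its uniform distance from $C_0(G)$.

\begin{lemma}\label{lem:minimax}
Let $C\subseteq Q$ be closed and convex, and suppose that $\rho(v)>\epsilon>0$ for all $v\in C$. Then there is an escaping sequence with $\re\langle v,f_n\rangle\ge\epsilon/2$ for all $v\in C$ and all $n$.
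\end{lemma}

\begin{proof}
Let $(L_n)$ be an increasing sequence of compact sets whose interiors cover $G$. Let $\Phi_n$ be the convex set of $f\in C_c(G)$ supported off $L_n$ with $\|f\|_1\le1$. Then $\sup_{f\in\Phi_n}\re\langle v,f\rangle>\epsilon$ for each $v\in C$. Since $C$ is compact and convex, the minimax theorem provides $f_n\in\Phi_n$ as required.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $G$ be a second countable locally compact group. Then $A(G)=B_0(G)$ if and only if there is a countable family of escaping sequences such that every irreducible representation of $G$ is either square-integrable or detected by a member of the family.
\end{theorem}

\begin{proof}
Suppose that such a family exists, and let $u$ be a state in $B_0(G)$. By Choquet's theorem, $u=\int\omega\,dm(\omega)$ for a probability measure $m$ on the pure states. For a sequence $(f_n)$ in the family and $h$ in a fixed countable dense subset of $L^1(G)$, consider the Borel set of pure states
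$$Y=\{\omega:\liminf_n\re\langle\omega,h^**f_n*h\rangle>0\}.$$
The vectors $\pi_\omega(h)\xi_\omega$ are dense in the cyclic representation space of $\omega$, and $\|\pi_\omega(f_n)\|\le1$. So these countably many sets cover the singular pure states.

The positive definite function $u_Y=\int_Y\omega\,dm$ is dominated by $u$. Hence $f\mapsto\langle u_Y,h^**f*h\rangle$ is given by a coefficient of the cyclic representation of $u$, and $\langle u_Y,h^**f_n*h\rangle\to0$. Fatou's lemma gives $m(Y)=0$. Thus $m$-almost every $\omega$ lies in $A(G)$. Since $A(G)$ is separable and closed balls are weak$^*$ closed, $\int\omega\,dm$ is a Bochner integral in $A(G)$. Therefore $B_0(G)=A(G)$.

Conversely, suppose that no such family exists. Call a set of pure states \emph{small} if there are countably many escaping sequences such that each singular $\omega$ in the set satisfies $\liminf_n\re\langle\omega,f_n\rangle>0$ for one of them. Countable unions of small sets are small, and the set of all pure states is not small. By Lindel\"of's theorem there is a largest small open set of pure states. Its complement $\Omega$ is non-empty, and no non-empty relatively open subset of $\Omega$ is small. Choose $h\in C_c(G)$ with $\|h\|_1=1$ such that
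$$\Omega_0=\{\omega\in\Omega:\re\langle\omega,h\rangle>1/2\}$$
is non-empty. Let $C$ be the closed convex hull of $\Omega_0$ in $Q$. We claim:
\begin{enumerate}
\item[(a)] the singular states in $C$ are dense in $C$;
\item[(b)] for each $\epsilon>0$, the set $\{v\in C:\rho(v)\le\epsilon\}$ is dense in $C$.
\end{enumerate}
Both sets are convex. So it suffices to show that they meet every closed convex neighbourhood $U$ of a point of $\Omega_0$. As $U\cap\Omega_0$ is not small, it contains a singular state. For the same reason, Lemma \ref{lem:minimax} shows that $\rho>\epsilon$ cannot hold throughout $U\cap C$. This proves the claim.

For $v\in Q$, put $Sv(g)=\int v(gs)h(s)\,ds$. Then $\|Sv\|_\infty\le1$ and $\rho(Sv)\le\rho(v)$. The map $S$ is continuous from $Q$ to the topology of uniform convergence on compact sets. Fix a state $a\in A(G)$ that is faithful on the group von Neumann algebra. We construct $u_k\in C$ for $k\ge0$, and positive contractions $x_k\in C^*(G)$ for $k\geq1$, such that
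\begin{gather}
\rho(Su_k)<2^{-k},\qquad \|Su_{k+1}-Su_k\|_\infty\le4\cdot2^{-k},\label{eq:decay}\\
\langle a,x_i\rangle<2^{-i},\qquad\langle u_k,x_i\rangle>1-2^{-i}\qquad(1\le i\le k).\label{eq:sing}
\end{gather}
The function $u_0$ exists by (b). Given $u_k$ and $x_1,\dots,x_k$, put $\epsilon=2^{-k}$, $N=2^k$ and $\delta=\epsilon/4$. Choose a compact set $L_0$ off which $|Su_k|<\epsilon$. For $j=1,\dots,N$ in turn, consider
$$W_j=\{v\in C:\ |Sv-Su_k|<\epsilon\text{ on }L_{j-1},\ \ \langle v,x_i\rangle>1-2^{-i}\text{ for }i\le k\}.$$
This set is open in $C$ and contains $u_k$. By (a) it contains a singular state. By Kaplansky's density theorem there is a positive contraction $y_j\in C^*(G)$ with $\langle a,y_j\rangle<\delta^2/N$ whose value at this state exceeds $1-\delta$. By (b) we can then choose $v_j\in W_j$ and a compact set $L_j\supseteq L_{j-1}$ such that
$$\langle v_j,y_j\rangle>1-\delta,\qquad |Sv_j|<\epsilon/4\ \text{ off }L_j.$$
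Put
$$u_{k+1}=\frac1N\sum_{j=1}^Nv_j,\qquad y=\sum_{j=1}^Ny_j,\qquad x_{k+1}=y(\delta+y)^{-1}.$$
For each $g$ we have $|Sv_j(g)-Su_k(g)|<2\epsilon$ unless $g\in L_j\setminus L_{j-1}$, and the latter happens for at most one $j$. So $\|Su_{k+1}-Su_k\|_\infty\le2\epsilon+2/N=4\epsilon$. Also $\rho(Su_{k+1})\le\epsilon/4$. The function $t/(\delta+t)$ is operator monotone, so
$$(1+\delta)^{-1}y_j\le y_j(\delta+y_j)^{-1}\le x_{k+1}\le\delta^{-1}y.$$
Hence $\langle a,x_{k+1}\rangle<\delta$ and $\langle u_{k+1},x_{k+1}\rangle>1-2\delta$. This completes the construction.

Let $u\in C$ be a cluster point of $(u_k)$. By \eqref{eq:decay}, $Su_k\to Su$ uniformly and $Su\in C_0(G)$. By \eqref{eq:sing}, $\langle u,x_i\rangle\to1$. Since $a$ is faithful, \eqref{eq:sing} also gives $\langle w,x_i\rangle\to0$ for every $w\in A(G)$. So the singular part of $u$ has norm one, and $u$ is singular. Therefore $Su$ is a singular element of $B_0(G)$. It is non-zero, because $\re Su(e)=\re\langle u,h\rangle\ge1/2$. Thus $B_0(G)\neq A(G)$.
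\end{proof}

\begin{remark}\label{rem:knudby}
Let $(g_n)$ tend to infinity in a closed subgroup $H$. Let $(h_n)$ be an approximate identity of probability densities in $C_c(G)$ with shrinking supports. Then $(\delta_{g_n}*h_n)$ is escaping, and it detects every representation with a non-zero $H$-fixed vector. So Theorem \ref{thm:criterion} contains the criterion of \cite{Kn1}.
\end{remark}

\begin{proposition}\label{prop:upper}
The class of groups with $A(G)=B_0(G)$ is coanalytic.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the free group on countably many generators. For $G\in\mathcal G$, let $q_G:\Gamma\to G$ be the homomorphism that sends the $i$th generator to $\gamma_i(G)$. It has dense range, and each $q_G(\gamma)$ is a Borel function of $G$. A function $w\in\mathbb C^\Gamma$ equals $u\circ q_G$ for a state $u$ of $G$ if and only if it is positive definite and $w(\gamma)\to1$ as $q_G(\gamma)\to e$. This is a Borel condition on $(G,w)$. So is each of the following further conditions:
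\begin{enumerate}
\item[(A)] $u\in C_0(G)$, i.e.\ all the sets $\{q_G(\gamma):|w(\gamma)|>1/m\}$ are totally bounded;
\item[(B$_n$)] $u\ge0$, and $\{q_G(\gamma):w(\gamma)\ne0\}$ is totally bounded and lies within distance $1/n$ of $e$.
\end{enumerate}
States $u_n$ satisfying (B$_n$) exist, and the left translates of any such sequence span a dense subspace of $A(G)$. Indeed, for compactly supported $v\in A(G)$, the function $v*u_n/\|u_n\|_1$ lies in the closed span of these translates. It is also an average of right translates of $v$ by elements close to $e$, so it tends to $v$.

Composition with $q_G$ is isometric. Hence $A(G)\ne B_0(G)$ if and only if there exist $w$ satisfying (A) and $w_n$ satisfying (B$_n$) such that $w$ has positive $B(\Gamma)$-distance from the rational complex span of the left translates of the $w_n$. The norm of $B(\Gamma)$ is lower semicontinuous on $\mathbb C^\Gamma$, so this last condition is Borel too. Projecting to $\mathcal G$, we see that $\{G:A(G)\ne B_0(G)\}$ is analytic.
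\end{proof}

\section{Groups associated with partial orders}\label{sec:posets}

In this section and the next, $P$ is a countably infinite partially ordered set such that $\dn b=\{a:a\le b\}$ is finite for every $b$. A \emph{down-set} is a subset $Z$ that contains $\dn b$ whenever it contains $b$. We write $M(Z)$ for the antichain of minimal elements of $P\setminus Z$. It determines $Z$.

Let $V$ be the discrete $\F_2$-vector space with basis $(e_a)_{a\in P}$. Its dual is the compact group $X=\F_2^P$, where $x$ is regarded as the linear functional with $x(e_a)=x_a$. For $F\subseteq P$, let $V_F$ be the span of $\{e_a:a\in F\}$, let $X_F=\{x:x|_F=0\}$, and let $m_F$ be the Haar probability measure of $X_F$. The Fourier transform of a measure on $X$ is $\hat\mu(v)=\int(-1)^{x(v)}d\mu(x)$. We call $\mu$ \emph{Rajchman} if $\hat\mu$ vanishes at infinity.

Let $K$ be the set of all linear maps $k:V\to V$ of the form
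$$ke_b=e_b+\sum_{a<b}k_{ab}e_a,\qquad k_{ab}\in\F_2.$$
Each such map preserves $V_Z$ for every down-set $Z$, and is unitriangular on it when $Z$ is finite. So $K$ is a profinite group under pointwise convergence. For a finite down-set $D$, let $K_D$ be the pointwise stabilizer of $V_D$. These subgroups are open and normal in $K$, and form a base at the identity. We define
$$G_P=V\rtimes K.$$
This group is the directed union of its compact open subgroups $V_D\rtimes K$. It is therefore totally disconnected, amenable and unimodular.

The group $K$ acts on $X$ by $xk=x\circ k$. For $x\in X$, let $Z(x)$ be the largest down-set on which $x$ vanishes.

\begin{lemma}\label{lem:orbits}
Let $D$ be a finite down-set and $x\in X$. Put $Z=Z(x)$ and $F=D\cup Z\cup M(Z)$. If $k$ is Haar distributed in $K_D$, then $(xk)_b=x_b$ for $b\in F$, and the other coordinates of $xk$ are independent fair bits. In particular, the $K_D$-orbit of $x$ is $x+X_F$, and its invariant probability measure is a translate of $m_F$. The $K$-orbits are the non-empty sets $O_Z=\{x:Z(x)=Z\}$, one for each down-set $Z$.
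\end{lemma}

\begin{proof}
Left multiplication in $K_D$ permutes the possible values of each column $ke_b$. So under Haar measure the entries $k_{ab}$ with $a<b$ and $b\notin D$ are independent fair bits. Now
$$(xk)_b=x_b+\sum_{a<b}k_{ab}x_a,$$
and $x$ vanishes at all $a<b$ exactly when $b\in Z\cup M(Z)$. This proves the first two assertions. For the last one, take $D=\emptyset$ and note that $O_Z$ consists of the $x$ that equal $0$ on $Z$ and $1$ on $M(Z)$.
\end{proof}

The orbits are closed, so Mackey's theory applies \cite[Chapter 6]{Fo}. The restriction to $V$ of an irreducible representation of $G_P$ has its spectral measure carried by a single orbit, and every orbit occurs. Moreover, any representation carried by one orbit is completely reducible, because the stabilizers in $K$ are compact.

For $u\in B(G_P)$, let $\mu_u$ be the measure on $X$ with $\hat\mu_u=u|_V$. Then $\|\mu_u\|\le\|u\|$ and $\mu_{uw}=\mu_u*\mu_w$. In the other direction, given $D$ and a $K_D$-invariant complex measure $\mu$, we put
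$$\tilde\mu(vk)=\begin{cases}\hat\mu(v)&\text{if }k\in K_D,\\0&\text{if }k\in K\setminus K_D.\end{cases}$$

\begin{lemma}\label{lem:decomp}
\begin{enumerate}
\item The function $\tilde\mu$ belongs to $B(G_P)$, and $\|\tilde\mu\|\le\|\mu\|$.
\item For $u\in B(G_P)$, let $u_D(g)=\int_{K_D}\int_{K_D}u(kgk')\,dk\,dk'$. Then $u_D\to u$ in norm as $D$ increases to $P$. The measure $\mu_{u_D}$ is $K_D$-invariant, and $u_D$ is a finite sum of right translates of functions $\tilde\mu$ with $\mu$ invariant under $K_D$. If $u\in B_0(G_P)$, then all these measures are Rajchman.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formula
\begin{equation}\label{eq:rep}
(\pi(vk)f)(x)=(-1)^{x(v)}f(xk)
\end{equation}
defines a representation of $V\rtimes K_D$ on $L^2(|\mu|)$. If $\mu=\theta|\mu|$, then $\langle\pi(vk)1,\bar\theta\rangle=\hat\mu(v)$. Extend this coefficient by zero.

(2) Convergence follows from the norm continuity of translations. For $k$ in a transversal of $K_D$ in $K$ that contains the identity, define $\mu_k$ by $\hat\mu_k(v)=u_D(vk)$. Since $u_D$ is bi-invariant and $K_D$ is normal in $K$, the measure $\mu_k$ is $K_D$-invariant and $u_D(g)=\sum_k\tilde\mu_k(gk^{-1})$. If $u$ vanishes at infinity, then so do $u_D$ and $\hat\mu_k$.
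\end{proof}

\begin{lemma}\label{lem:null}
If $\mu$ is Rajchman and $Z\subseteq P$ is infinite, then $|\mu|(X_Z)=0$.
\end{lemma}

\begin{proof}
Let $F$ run through finite sets increasing to $Z$. For every $v\in V$,
$$\int_{X_Z}(-1)^{x(v)}d\mu(x)=\lim_F2^{-|F|}\sum_{w\in V_F}\hat\mu(v+w)=0.$$
So the restriction of $\mu$ to $X_Z$ is zero.
\end{proof}

\section{Amenability properties of $B(G_P)$ and $B_0(G_P)$}\label{sec:amen}

The algebra $B(G)$ exhibits the \emph{Wiener--Pitt phenomenon} if it has a non-invertible element that is bounded away from zero on $G$. The point derivation in the next proof comes from the functional calculus of a character. This device is classical for measure algebras; for $B(G)$ see Walter \cite{Wa}.

\begin{theorem}\label{thm:wqo}
For $G=G_P$, the following are equivalent.
\begin{enumerate}
\item $P$ has no infinite antichain.
\item $B(G)$ is the closed span of its idempotents.
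\item $B(G)$ is weakly amenable.
\item $B(G)$ is operator weakly amenable.
\item $B(G)$ has no non-zero bounded point derivation.
\item $B(G)$ does not exhibit the Wiener--Pitt phenomenon.
\item The unitary dual $\widehat G$ is countable.
\end{enumerate}
When they hold, $B_0(G)=A(G)$, and this algebra is weakly amenable and operator amenable.
\end{theorem}

\begin{proof}
Assume (1). Every $M(Z)$ is finite, so there are only countably many down-sets. By Lemma \ref{lem:orbits}, each $K_D$ has countably many orbits $O$. Write $\lambda_O$ for the invariant probability measure on $O$. Every $K_D$-invariant measure is an absolutely convergent sum $\mu=\sum_O\mu(O)\lambda_O$, so
\begin{equation}\label{eq:sum}
\tilde\mu=\sum_O\mu(O)\tilde\lambda_O
\end{equation}
in the norm of $B(G)$. As $O$ is a coset of a closed subgroup, $w=\tilde\lambda_O$ takes only the values $0$ and $\pm1$. It is thus the difference of the idempotents $(w^2\pm w)/2$. By Lemma \ref{lem:decomp}, $B(G)$ is the closed span of countably many idempotents. This gives (2). It also gives (7), since pure states of inequivalent representations are at distance two.

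If $\mu$ is Rajchman, Lemma \ref{lem:null} removes from \eqref{eq:sum} all orbits on which $Z(x)$ is infinite. The remaining orbits have the form $x+X_F$ with $F$ finite, and then $\tilde\lambda_O$ is supported in the compact set $V_FK_D$. So $B_0(G)$ is the closed span of compactly supported idempotents. Hence it equals $A(G)$ and is weakly amenable. It is operator amenable by Ruan's theorem.

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) follow from Lemma \ref{lem:banach}. To see that (2) implies (6), let $\chi$ be a character and $p_1,\dots,p_n$ idempotents. Multiply together those $p_i$ with $\chi(p_i)=1$ and those $1-p_i$ with $\chi(p_i)=0$. The product is non-zero, so it equals $1$ at some $g\in G$, and then $p_i(g)=\chi(p_i)$ for all $i$. Thus $G$ is dense in the spectrum of $B(G)$, which gives (6).

Finally, let $(a_n)$ be an infinite antichain. We show that (5), (6) and (7) fail. For $I\subseteq\N$ put $Z_I=\bigcup_{n\in I}\dn a_n$, so that $a_n\in Z_I$ exactly when $n\in I$. These are uncountably many down-sets, so $\widehat G$ is uncountable.

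Let $\mu$ be the average of $m_{Z_I}$ over a random set $I$ that contains each $n$ independently with probability $1/2$. This measure is $K$-invariant. Let $\pi$ be the representation \eqref{eq:rep} of $G$ on $L^2(\mu)$, and let $u(g)=\langle\pi(g)1,1\rangle$. Since each $\hat m_{Z_I}$ is an indicator function, $u\ge0$. Under $\mu$, the functions $(-1)^{x_{a_n}}$ are independent with mean $1/2$. After centring they are bounded and orthogonal, so $\pi(e_{a_n})\to\frac12\mathrm{id}$ weakly.

Let $h$ be a weak$^*$ cluster point of the group elements $e_{a_n}$ in $W^*(G)$. It is a self-adjoint contraction, it is a character of $B(G)$, and $\pi(h)=\frac12\mathrm{id}$. Multiplicativity means that
$$(\pi_1\otimes\pi_2)(h)=\pi_1(h)\otimes\pi_2(h)$$
for all representations $\pi_1,\pi_2$. On $[-1,1]$ consider the continuous functions
$$\phi(t)=t\log|t|,\qquad\psi(t)=\exp\big((1+i\pi/\log2)\log|t|\big),\qquad\phi(0)=\psi(0)=0,$$
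where $\pi$ in the second formula is the usual constant. They satisfy $\phi(st)=\phi(s)t+s\phi(t)$ and $\psi(st)=\psi(s)\psi(t)$. By functional calculus, $\phi(h)$ is a point derivation at $h$, and $\psi(h)$ is a character. Their values at $u$ are $\phi(1/2)\neq0$ and $\psi(1/2)=-1/2$. So (5) fails. The function $u+\frac12$ is at least $\frac12$ on $G$ but is not invertible, so (6) fails too.
\end{proof}

\begin{remark}
Let $P$ be the set of isomorphism classes of finite graphs with the minor order. By Theorem \ref{thm:wqo}, the weak amenability of $B(G_P)$ is a restatement of the graph minor theorem of Robertson and Seymour \cite{RoS}.
\end{remark}

\subsection{Splitting trees}

We now give a condition under which $B_0(G_P)$ is not square-dense. For binary words we write $\sigma\preceq\tau$ if $\sigma$ is an initial segment of $\tau$. We let $[\sigma]\subseteq2^\N$ be the corresponding cylinder. A \emph{splitting tree} in $P$ is a family $(p_\sigma)$, indexed by the finite binary words, such that
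\begin{enumerate}
\item[(S1)] $p_\sigma\le p_\tau$ if and only if $\sigma\preceq\tau$;
\item[(S2)] if $[\sigma]\cap[\tau]=\emptyset$, then $\bigcup_{\sigma'\succeq\sigma}\dn p_{\sigma'}$ and $\bigcup_{\tau'\succeq\tau}\dn p_{\tau'}$ have finite intersection.
\end{enumerate}
The elements $p_{0^n1}$ then form an infinite antichain. Fix a splitting tree, and for $z\in2^\N$ and $x\in X$ put
$$Z_z=\bigcup_n\dn p_{z|n},\qquad E(x)=\{z\in2^\N:x|_{Z_z}=0\}.$$
The relation $z\in E(x)$ is closed, so $E$ is a Borel map from $X$ to the space of compact subsets of $2^\N$. It is constant on $K$-orbits.

\begin{lemma}\label{lem:meet}
Let $\mu$ and $\mu'$ be finite positive $K_D$-invariant measures. Then $E(x+x')=E(x)\cap E(x')$ for $\mu\times\mu'$-almost all $(x,x')$.
\end{lemma}

\begin{proof}
By invariance and Fubini's theorem, it suffices to fix $x$ and $x'$ and prove that $E(xk+x')=E(x)\cap E(x')$ for almost all $k\in K_D$.

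The complement of $E(x)$ is covered by the cylinders $[\sigma]$ such that $p_\sigma\notin D$ and $x_a=1$ for some $a<p_\sigma$. For such a word $\sigma$, Lemma \ref{lem:orbits} shows that the coordinates $(xk)_{p_\tau}$, $\tau\succeq\sigma$, are independent fair bits. If $z\in[\sigma]\cap E(xk+x')$, then they agree with $x'_{p_\tau}$ along the path $z$. By Lemma \ref{lem:perc}, almost surely there is no such $z$. Hence $E(xk+x')\subseteq E(x)$ almost surely. For $z\in E(x)=E(xk)$, the functions $xk+x'$ and $x'$ agree on $Z_z$. The lemma follows.
\end{proof}

In the next proof, a family of crosses plays the role that independent sets play in the work of Varopoulos \cite{Va}.

\begin{theorem}\label{thm:square}
If $P$ contains a splitting tree, then $B_0(G_P)$ is not square-dense.
\end{theorem}

\begin{proof}
Separating odd and even coordinates, identify $2^\N$ with $Y\times Y$, where $Y$ is another copy of $2^\N$ with its coin-tossing measure. For $y\in Y$ put
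$$C_y=(\{y\}\times Y)\cup(Y\times\{y\}),\qquad W_y=\bigcup_{z\in C_y}Z_z.$$
Then $W_y$ is an infinite down-set, and $C_y\subseteq E(x)$ exactly when $x\in X_{W_y}$. Define
$$\mathcal N=\{x\in X:E(x)=C_y\text{ for some }y\},\qquad\nu=\int_Ym_{W_y}\,dy.$$
The set $\mathcal N$ is Borel, since the crosses $C_y$ form a compact family. The measure $\nu$ is $K$-invariant.

\medskip\noindent{\bf Step 1:} \emph{$\nu$ is Rajchman.} By (S2), for each $n$ there is a finite set $F_n\subseteq P$ such that, for $a\notin F_n$, the set $\{z:a\in Z_z\}$ lies in a single cylinder of length $2n$. Such a cylinder has the form $[\alpha]\times[\beta]$ with $\alpha$ and $\beta$ of length $n$. It meets $C_y$ only if $y\in[\alpha]\cup[\beta]$. So $\{y:a\in W_y\}$ has measure at most $2^{1-n}$. Now $\hat\nu(v)$ is the measure of $\{y:v\in V_{W_y}\}$. Hence $0\le\hat\nu\le2^{1-n}$ outside the finite set $V_{F_n}$.

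\medskip\noindent{\bf Step 2:} \emph{$\nu(\mathcal N)=1$.} Let $x$ have law $m_{W_y}$. Then $C_y\subseteq E(x)$. If $[\sigma]\cap C_y=\emptyset$, then (S1) shows that $p_\tau\notin W_y$ for all $\tau\succeq\sigma$. The corresponding coordinates of $x$ are independent fair bits, so $E(x)\cap[\sigma]=\emptyset$ almost surely by Lemma \ref{lem:perc}. As $C_y$ is closed, $E(x)=C_y$ almost surely.

\medskip\noindent{\bf Step 3:} \emph{$(|\mu|*|\mu'|)(\mathcal N)=0$ for all $K_D$-invariant Rajchman measures $\mu,\mu'$.} By Lemma \ref{lem:meet}, we must show that the pairs $(x,x')$ for which $E(x)\cap E(x')$ is a cross form a null set for $|\mu|\times|\mu'|$. Put $R(x)=\{y:C_y\subseteq E(x)\}$. Like $E$, this is a Borel map with compact values.

Suppose that $E(x)\cap E(x')=C_y$. Then $y\in R(x)\cap R(x')$. If there were $y_1\in R(x)$ and $y_2\in R(x')$, both different from $y$, then $(y_1,y_2)$ would lie in $C_{y_1}\cap C_{y_2}$ but not in $C_y$. This is impossible, so $R(x)=\{y\}$ or $R(x')=\{y\}$. By symmetry it suffices to consider the Borel set of pairs such that $R(x)$ is a singleton contained in $R(x')$. Its section over $x$ is either empty or equal to $X_{W_y}$, where $R(x)=\{y\}$. By Lemma \ref{lem:null} all sections are $|\mu'|$-null, and Fubini's theorem completes this step.

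\medskip
Define a bounded functional on $B_0(G_P)$ by $\Phi(u)=\mu_u(\mathcal N)$. For $u,w\in B_0(G_P)$, Step 3 and Lemma \ref{lem:decomp} give $\Phi(u_Dw_D)=0$, and hence $\Phi(uw)=0$. By Steps 1 and 2, the function $\tilde\nu$ (formed with $D=\emptyset$) lies in $B_0(G_P)$ and $\Phi(\tilde\nu)=1$.
\end{proof}

\section{The characterization problems}\label{sec:char}

Let $\mathcal S$ be the set of finite subsets of $\N=\{1,2,\dots\}$, each listed in increasing order, with $\max\emptyset=0$. Write $s\sqsubseteq t$ if $s$ is an initial segment of $t$. Let $\mathcal T\subseteq2^{\mathcal S}$ be the compact space of all $T\subseteq\mathcal S$ that contain the singletons and are closed under initial segments. A \emph{branch} of $T$ is an infinite set all of whose finite initial segments are in $T$. We call $T$ \emph{well-founded} if it has no branch. Well-founded trees of arbitrary sequences form a complete coanalytic set \cite[27.1 and \S32.B]{Ke}. Passing to partial sums and adding the singletons, we see that the well-founded members of $\mathcal T$ do so as well.

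We use the following order on $\mathcal S$, which is modelled on an example of Rado \cite{Ra}:
$$s\le t\quad\Longleftrightarrow\quad\max s\le\max t\ \text{ and }\ t\cap[1,\max s]\sqsubseteq s.$$
If $s\le t\le r$, then $r\cap[1,\max s]\sqsubseteq t\cap[1,\max s]\sqsubseteq s$, so the relation is transitive. If $s\le t$ and $\max s=\max t$, then $s=t$. Thus $\le$ is a partial order in which every $\dn t$ is finite. Note that $s\sqsubseteq t$ implies $s\le t$.

For $T\in\mathcal T$, let $P_T\subseteq\mathcal S$ consist of the sets
$$\{2t_1-\epsilon_1,\dots,2t_n-\epsilon_n\},\qquad\{t_1<\dots<t_n\}\in T,\quad\epsilon_i\in\{0,1\}.$$
Then $P_T\in\mathcal T$, and $P_T$ has a branch exactly when $T$ does. We equip $P_T$ with the order $\le$.

\begin{lemma}\label{lem:tree}
If $T$ is well-founded, then $P_T$ has no infinite antichain. Otherwise $P_T$ contains a splitting tree.
\end{lemma}

\begin{proof}
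Let $T$ be well-founded, and let $(t^n)$ be a sequence of distinct elements of $P_T$. Passing to a subsequence, assume that their indicator functions converge pointwise to that of a set $b$. Every finite initial segment of $b$ is in $P_T$, so $b$ is finite. Fix $m$ with $b\sqsubseteq t^m$. For large $n$ we have $\max t^n>\max t^m$ and $t^n\cap[1,\max t^m]=b$. So $t^m<t^n$.

Now let $b_1<b_2<\cdots$ be a branch of $T$. For a word $\sigma$ of length $n$, put
$$p_\sigma=\{2b_1-\sigma_1,\ 2b_2,\ 2b_3-\sigma_2,\ 2b_4,\ \dots,\ 2b_{2n-1}-\sigma_n,\ 2b_{2n}\}\in P_T.$$
If $\sigma$ is a proper initial segment of $\tau$, then $p_\sigma<p_\tau$. Suppose instead that $\sigma$ and $\tau$ first differ in position $i$, and let $s\le p_\sigma$ and $s\le p_\tau$. If $\max s\ge2b_{2i-1}$, then the first $2i-1$ elements of $p_\sigma$ and of $p_\tau$ would both form initial segments of $s$. But their $(2i-1)$th elements differ. So $\max s<2b_{2i-1}$. This bound depends only on $i$, which proves (S2). It also excludes $s=p_\sigma$ and $s=p_\tau$, which proves (S1).
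\end{proof}

\begin{theorem}\label{thm:main}
There is a Borel map $T\mapsto G_T$ from $\mathcal T$ to $\mathcal G$, whose values are amenable, unimodular, totally disconnected AR-groups, with the following properties.
\begin{enumerate}
\item If $T$ is well-founded, then $B_0(G_T)=A(G_T)$, and this algebra is weakly amenable and operator amenable. Moreover, $G_T$ satisfies conditions {\rm(2)--(7)} of Theorem \ref{thm:wqo}.
\item If $T$ is not well-founded, then $B_0(G_T)$ is not square-dense, and $G_T$ satisfies none of the conditions {\rm(2)--(7)} of Theorem \ref{thm:wqo}.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $G_T=G_{P_T}$. Statements (1) and (2) follow from Lemma \ref{lem:tree} and Theorems \ref{thm:wqo} and \ref{thm:square}.

We show that $G_T$ is an AR-group. Define the \emph{predecessor} of a non-empty $s\in P_T$ as follows. Write $s=r\cup\{n\}$ with $n=\max s$. If there is an $m$ with $\max r<m<n$ and $r\cup\{m\}\in P_T$, take $r\cup\{m\}$ for the largest such $m$; otherwise take $r$. The predecessor is smaller than $s$, and each element is the predecessor of at most two others. This makes $P_T$ a rooted tree in which every down-set is a subtree. By K\"onig's lemma, an infinite down-set contains an infinite path from the root. Lemma \ref{lem:perc} now shows that $Z(x)$ is finite for Haar-almost every $x\in X$. So Haar measure is carried by countably many $K$-orbits. The regular representation of $G_T$ restricts to a multiple of that of $V$. It is therefore a direct sum of representations each carried by one orbit, and so it is completely reducible.

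It remains to realize $G_T$ in $\mathcal G$. Fix an enumeration of $\mathcal S$, and use the induced enumeration to identify $P_T$ with $\N$. Then $V$ does not depend on $T$, and each order relation between two given integers holds for a clopen set of $T$. The affine action $w\mapsto v+kw$ of $G_T$ on $V$ embeds it as a topological subgroup of the unitary group of $\ell^2(V)$. This subgroup is closed because it is locally compact.

Consider the countably many affine bijections of $V$ whose linear part fixes all but finitely many basis vectors. Each of them belongs to $G_T$ for a clopen set of $T$, and those that belong to $G_T$ are dense in it. So $\{T:G_T\cap O\neq\emptyset\}$ is open for every open set $O$ of unitaries. Hence the map is Borel.
\end{proof}

\begin{corollary}\label{cor:main}
The class of groups with $A(G)=B_0(G)$ is complete coanalytic. Moreover, none of the following properties of $G$ defines an analytic class, and in particular none defines a Borel class:
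\begin{enumerate}
\item $B_0(G)$ is operator amenable;
\item $B_0(G)$ has a bounded approximate identity, or has an approximate identity, or is square-dense;
\item $B_0(G)$ is weakly amenable, or is operator weakly amenable;
\item $B(G)$ is weakly amenable, or is operator weakly amenable, or has no non-zero bounded point derivation;
\item $B(G)$ is the closed span of its idempotents;
\item $B(G)$ does not exhibit the Wiener--Pitt phenomenon;
\item $\widehat G$ is countable.
\end{enumerate}
Here each alternative is counted as a separate property. None of these properties agrees with an analytic condition even on the amenable, unimodular, totally disconnected AR-groups.
\end{corollary}

\begin{proof}
The equality $A(G)=B_0(G)$ and each property in (1)--(3) imply that $B_0(G)$ is square-dense. So Theorem \ref{thm:main} shows that $G_T$ has any one of the properties in question exactly when $T$ is well-founded. The well-founded $T$ form a complete coanalytic set, and Borel preimages of analytic sets are analytic. Together with Proposition \ref{prop:upper}, this proves all the assertions.
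\end{proof}

\begin{remark}
The word ``countable'' cannot be dropped from Theorem \ref{thm:criterion}, even for AR-groups. Let $\pi$ be an irreducible representation of $G_T$ carried by $O_Z$. If $Z$ is finite, then so is $M(Z)$, since the predecessor of each non-empty member of $M(Z)$ lies in $Z$. Then $\pi$ has non-zero compactly supported coefficients by Lemmas \ref{lem:orbits} and \ref{lem:decomp}, and it is square-integrable. If $Z$ is infinite, then $\pi$ is trivial on $V_Z$, and by Remark \ref{rem:knudby} some escaping sequence detects it. Nevertheless $A(G_T)\neq B_0(G_T)$ when $T$ has a branch.
\end{remark}

\begin{remark}
The groups $G_T$ are not compactly generated. We do not know whether Corollary \ref{cor:main} persists within the class of compactly generated groups.
\end{remark}

\end{document}
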